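\documentclass[hidelinks]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\newtheorem*{answer}{Answer}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\renewcommand\labelenumi{(\roman{enumi})}

\newcommand{\PP}{\mathbb P}
\newcommand{\cof}{\mathrm{cof}(\mathcal M)}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\Prom}{\mathrm{Pr}}
\newcommand{\ONE}{\textsc{One}}
\newcommand{\TWO}{\textsc{Two}}

\title{Hat Problems and the Meager--Nowhere Dense Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One player reveals a growing sequence of meager sets of reals. The other tries to cover their union, using one nowhere dense set per round. With perfect recall she always succeeds. Is it enough to remember the last $k$ moves, for some fixed $k$? This question goes back to Scheepers, and Bartoszy\'nski, Just and Scheepers conjectured that three moves suffice, as they do under the Continuum Hypothesis.

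We show that the conjecture is independent of $\mathrm{ZFC}$. It is consistent with $2^{\aleph_0}=\aleph_2$ that no $k$ works. In our model the second player cannot win even if she takes notes and decides for herself how long to keep each move, as long as she eventually discards every one.

If she may keep finitely many moves forever, the problem is governed by the free subset property. The statement that even this is not enough is equiconsistent with the existence of an $\omega$-Erd\H{o}s cardinal.
\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

Many infinite games are trivial for a player with perfect recall and become hard once she has to forget. We study a classical example by treating the forgetful player as a team of logicians in a hat problem. Section \ref{sec:win} needs only ordinals and cardinals. The later sections use basic forcing and elementary submodels.

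\begin{definition}
The \emph{meager--nowhere dense game} has one round for each $n<\omega$. In round $n$, player \ONE{} chooses a meager set $M_n\subseteq\mathbb R$, subject to $M_{n-1}\subsetneq M_n$ if $n>0$. Player \TWO{} replies with a nowhere dense set $N_n\subseteq\mathbb R$. She wins if
\[\bigcup_{n<\omega}M_n\subseteq\bigcup_{n<\omega}N_n.\]
A \emph{$k$-tactic} is a strategy for \TWO{} which depends only on the last $k$ moves of \ONE{}. A \emph{Markov $k$-tactic} may also depend on the number of the round.
\end{definition}

A winning strategy is easy to find: split each $M_j$ into countably many nowhere dense pieces, and in round $n$ play the first $n$ pieces of each of $M_0,\dots,M_n$. This uses $M_0$ forever. Scheepers \cite{Sch92} asked whether there is a winning $k$-tactic for some $k$. There is no winning $2$-tactic, while under $\mathrm{CH}$ there is a winning $3$-tactic \cite{Sch92,BJS93}, and a winning $k$-tactic for any $k$ yields a winning $3$-tactic \cite{Sch94}. Bartoszy\'nski, Just and Scheepers \cite{BJS93} conjectured that a winning $3$-tactic always exists. To our knowledge, the question has remained open. For positive results in related games, see \cite{Kos93} on the countable--finite game and \cite{BDMY21} on the Banach--Mazur game.

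We will answer the question for a much larger class of strategies.

\begin{definition}
Let $\lambda$ be an infinite cardinal. When following a \emph{$\lambda$-strategy}, \TWO{} maintains a \emph{file}, which is a finite list of earlier moves of \ONE{}, and a \emph{note}, which is an element of $\lambda$. At the start the file is empty and the note is $0$. In each round, the new move of \ONE{} is appended to the file. Then, as a function of the file and the note only, \TWO{} chooses her reply, a new note, and the moves in the file that she wants to keep. The others are discarded for good.

A move is \emph{permanent} in a play if it is never discarded. The strategy is \emph{forgetful} if no play has a permanent move. It is \emph{almost forgetful} if every play has only finitely many permanent moves.
\end{definition}

Every Markov $k$-tactic is a forgetful $\omega$-strategy. In general there is no bound on the size of the file, and the time for which a move is kept may depend on what happens later.

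Recall that $\cof$ is the least size of a family of meager sets such that every meager set is contained in a member of the family. It lies between $\aleph_1$ and $2^{\aleph_0}$. Here is our first main result.

\begin{theorem}\label{thm:forgetful}
Let $\lambda$ be an infinite cardinal.
\begin{enumerate}
\item If $\cof\leq\lambda^+$, then \TWO{} has a winning forgetful $\lambda$-strategy.
\item If $(\lambda^+)^{\aleph_0}=\lambda^+$, then there is a ccc forcing extension in which $2^{\aleph_0}=\lambda^{++}$ and \TWO{} has no winning forgetful $\lambda$-strategy.
\end{enumerate}
\end{theorem}

Taking $\lambda=\omega$ over a model of $\mathrm{CH}$ settles the problem.

\begin{corollary}
If $\mathrm{ZFC}$ is consistent, then so is $\mathrm{ZFC}+2^{\aleph_0}=\aleph_2$ together with the statement that \TWO{} has no winning Markov $k$-tactic for any $k$. Hence the existence of a winning $k$-tactic for some $k$ is independent of $\mathrm{ZFC}$.
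\end{corollary}

By the result under $\mathrm{CH}$ quoted above, $\aleph_2$ is the least possible value of the continuum here.

For almost forgetful strategies, the relevant threshold is a cardinal from the theory of hat problems. Lietz and Winkel \cite{LW24} consider infinitely many logicians wearing hats in $\kappa$ colours. Each inspects finitely many other hats, chosen adaptively, and makes finitely many guesses at their own colour. They show that some colouring defeats any given strategy exactly when $\kappa$ has the free subset property $\mathrm{Fr}_\omega(\kappa,\omega)$, and they call such cardinals \emph{$\omega$-MInA}. We use the following description, whose proof adapts an argument of Koepke \cite{Koe84}.

\begin{fact}[{\cite[Sections 5 and 6]{LW24}}]\label{fact:fina}
An infinite cardinal $\kappa$ is $\omega$-MInA if and only if for every countable family $\mathcal F$ of finitary functions on $\kappa$ there is an infinite $A\subseteq\kappa$ which is \emph{forwards independent}: no $\alpha\in A$ is the value of a function in $\mathcal F$ at arguments from $A\setminus(\alpha+1)$.
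\end{fact}

The functions in \cite{LW24} take finite sets as values. Enumerating these sets gives the version above.

\begin{theorem}\label{thm:almost}
\leavevmode
\begin{enumerate}
\item If $\cof$ is not $\omega$-MInA, then \TWO{} has a winning almost forgetful $\omega$-strategy.
\item If the $\omega$-Erd\H{o}s cardinal exists, then there is a ccc forcing extension in which \TWO{} has no winning almost forgetful $\omega$-strategy.
\end{enumerate}
\end{theorem}

The idea we take from \cite{LW24} is that guessing from finitely many hats succeeds or fails according to whether independent sequences exist. The moves of \ONE{} are the hats, and each reply of \TWO{} is a logician who sees only the hats on file. If the logicians can reconstruct the discarded hats, \TWO{} wins. For the converse, we force a chain of meager sets for which guessing old hats is essentially her only way to cover an old point. An independent sequence of hats then lets \ONE{} keep one point uncovered forever.

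The other ingredients are classical. The forcing is a variant of Miller's eventually different forcing \cite{Mil81}. The reflection in Section \ref{sec:forgetful} is in the style of the Erd\H{o}s--Rado ramification argument. Passing from a play outside the model to a descending sequence of ranks is the absoluteness argument of Silver \cite{Sil70}, which is also used in \cite{LW24}.

In Section \ref{sec:win} we prove part (i) of both theorems. Section \ref{sec:forcing} introduces the forcing. We complete the proof of Theorem \ref{thm:forgetful} in Section \ref{sec:forgetful} and that of Theorem \ref{thm:almost} in Section \ref{sec:almost}. Section \ref{sec:strength} determines the consistency strength.

\section{Games That the Second Player Wins}\label{sec:win}

Throughout this section, $\langle C_\beta\mid\beta<\cof\rangle$ is a cofinal family of meager sets, and $C_\beta=\bigcup_{i<\omega}C_\beta^i$ with each $C_\beta^i$ nowhere dense. The \emph{colour} of a meager set $M$ is the least $\beta$ with $M\subseteq C_\beta$. The colours $\beta_0,\beta_1,\dots$ of the moves in a play are non-decreasing. If \TWO{} can compute $\beta_0,\dots,\beta_n$ in every round $n$, then she wins by playing
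\[N_n=\bigcup_{i,j\leq n}C^i_{\beta_j}.\]
So her task is to reconstruct the colours of the moves she has discarded.

\begin{question}[\textbf{One move on file}]
Suppose $\cof\leq\lambda^+$. Can \TWO{} win with a $\lambda$-strategy that keeps only the latest move?
\end{question}

\begin{answer}
Yes. In particular, Theorem \ref{thm:forgetful}(i) holds.
\end{answer}

\begin{proof}
For each $\beta<\cof$ fix an injection $g_\beta\colon\beta+1\to\lambda$. In round $n$, \TWO{} keeps $M_n$ and takes as her note a code for $\langle g_{\beta_n}(\beta_j)\mid j\leq n\rangle$. In round $n+1$ the file consists of $M_n$ and $M_{n+1}$. She computes $\beta_n$ and $\beta_{n+1}$ from it, and recovers the earlier colours from the note.
\end{proof}

\begin{question}[\textbf{Finitely many permanent moves}]
Suppose $\cof$ is not $\omega$-MInA. Can \TWO{} win with an almost forgetful $\omega$-strategy?
\end{question}

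\begin{answer}
Yes. That is, Theorem \ref{thm:almost}(i) holds.
\end{answer}

\begin{proof}
By Fact \ref{fact:fina} there are finitary functions $f_0,f_1,\dots$ on $\cof$ with no infinite forwards independent set. We may assume that $f_0$ is the identity.

In round $n$, \TWO{} discards each move whose colour is the value of some $f_i$, $i\leq n$, at colours of later moves in the file. Her note is a list of $n+1$ terms in the symbols $f_i$ which express $\beta_0,\dots,\beta_n$ through the colours of the moves she keeps. There are countably many such lists. She can update the list by substitution, because every discarded colour is expressed through colours of strictly later moves in the file. So she knows all colours so far, and she wins.

Suppose some play has infinitely many permanent moves. Their colours are strictly increasing, since $f_0$ is the identity. The set of these colours is not forwards independent. Hence the colour of some permanent move is the value of some $f_i$ at colours of later permanent moves. That move is discarded in a sufficiently late round, a contradiction.
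\end{proof}

\section{A Long Chain of Meager Sets}\label{sec:forcing}

Identify $\omega^\omega$ with the irrationals. A meager subset of $\omega^\omega$ is meager in $\mathbb R$, and a nowhere dense subset of $\mathbb R$ has nowhere dense intersection with $\omega^\omega$. From now on \ONE{} will only play subsets of $\omega^\omega$, and we replace each reply of \TWO{} by its intersection with $\omega^\omega$. For $t\in\omega^{<\omega}$, let $[t]$ be the set of all $y\in\omega^\omega$ extending $t$.

\begin{definition}
Let $\kappa$ be an uncountable cardinal. A condition $p\in\PP=\PP(\kappa)$ consists of
\begin{itemize}
\item a finite set $a^p\subseteq\kappa$ and a number $n^p<\omega$,
\item sequences $c^p_\alpha,e^p_\alpha\in\omega^{n^p}$ for $\alpha\in a^p$,
\item a set $F^p$ of pairs $(\xi,\gamma)$ with $\xi<\gamma$ in $a^p$, called \emph{promises}.
\end{itemize}
We let $q\leq p$ if $a^q\supseteq a^p$, $n^q\geq n^p$, $F^q\supseteq F^p$, the sequences of $q$ extend the corresponding sequences of $p$, and
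\[c^q_\xi(i)\neq e^q_\gamma(i)\qquad\text{whenever }(\xi,\gamma)\in F^p\text{ and }n^p\leq i<n^q.\]
We write $\Prom(p,\xi)=\{\gamma\mid(\xi,\gamma)\in F^p\}$. For $A\subseteq\kappa$, let $\PP_A=\{p\in\PP\mid a^p\subseteq A\}$. The restriction $p\res A\in\PP_A$ is obtained by deleting the coordinates outside $A$ and the promises involving them, and keeping $n^p$.
\end{definition}

Two conditions of the same length whose sequences agree on the common coordinates are compatible, since their union extends both. So $\PP$ is ccc by the $\Delta$-system lemma.

We can extend any condition by adding a coordinate, by adding a promise, or by lengthening all sequences with pairwise distinct new values. Hence a generic filter gives reals $c_\alpha,e_\alpha\in\omega^\omega$ for $\alpha<\kappa$. The $c_\alpha$ are pairwise distinct, and $c_\xi$ is eventually different from $e_\gamma$ whenever $\xi<\gamma$. The reals eventually different from a given real form a meager set. Therefore
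\[X_\gamma=\{c_\xi\mid\xi<\gamma\}\qquad(\gamma<\kappa)\]
is a strictly increasing chain of meager sets. \ONE{} will take all his moves from this chain.

The next lemma says that $c_\xi$ can be steered freely, regardless of what happens on coordinates which have made no promise about it.

\begin{lemma}\label{lem:amalg}
Let $p\in\PP$, $A\subseteq\kappa$ and $q\in\PP_A$ with $q\leq p\res A$.
\begin{enumerate}
\item There is $r\leq p,q$ with $F^r=F^p\cup F^q$.
\item Suppose also that $\xi\in a^p$, that $A$ is disjoint from $\{\xi\}\cup\Prom(p,\xi)$, and that $t\in\omega^{n^q}$ extends $c^p_\xi$. Then $r$ can be chosen with $c^r_\xi=t$ and $\Prom(r,\xi)=\Prom(p,\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a^r=a^p\cup a^q$, $n^r=n^q$ and $F^r=F^p\cup F^q$. On $a^q$ use the sequences of $q$. In case (ii), put $c^r_\xi=t$. Extend all remaining sequences of $p$ to length $n^q$ by \emph{fresh} values, meaning that they are pairwise distinct and occur neither in $q$ nor, in case (ii), in $t$.

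Then $r\leq q$, as no new levels were added to $q$. To see that $r\leq p$, let $(\eta,\gamma)\in F^p$. If $\eta,\gamma\in A$, the promise is kept because $q\leq p\res A$. Otherwise at least one of $c_\eta$ and $e_\gamma$ was extended by fresh values. For $\eta=\xi$ in case (ii), this holds because $\gamma\notin A$. Finally, in case (ii) no promise of $q$ involves $\xi$, so $\Prom(r,\xi)=\Prom(p,\xi)$.
\end{proof}

\section{Proof of Theorem \ref{thm:forgetful}}\label{sec:forgetful}

In this section we assume $(\lambda^+)^{\aleph_0}=\lambda^+$ and force with $\PP=\PP(\kappa)$ for $\kappa=\lambda^{++}$. Since $\kappa^{\aleph_0}=\kappa$ and $\PP$ is ccc of size $\kappa$, the extension satisfies $2^{\aleph_0}=\lambda^{++}$.

\subsection{Logicians who see two hats}

We first treat a hat problem in the extension. A \emph{pair scheme} assigns to all $m<\lambda$ and $\alpha<\alpha'<\kappa$ a nowhere dense set $N(m,\alpha,\alpha')\subseteq\omega^\omega$ and a note $\nu(m,\alpha,\alpha')<\lambda$. Think of a logician who receives the note $m$, sees the hats $\alpha$ and $\alpha'$, guesses a nowhere dense set, and passes a note on. For $\xi<\kappa$, write
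\[(m,\alpha)\to_\xi(m',\alpha')\quad\text{if}\quad\alpha<\alpha',\quad\nu(m,\alpha,\alpha')=m'\quad\text{and}\quad c_\xi\notin N(m,\alpha,\alpha').\]
An \emph{escape} consists of ordinals $\xi<\alpha_0<\alpha_1<\dots<\kappa$ and notes $m_0=0,m_1,m_2,\dots$ such that $(m_n,\alpha_n)\to_\xi(m_{n+1},\alpha_{n+1})$ for all $n$.

\begin{proposition}\label{prop:pair}
$\PP$ forces that every pair scheme has an escape.
\end{proposition}

\begin{proof}
Suppose $p_*$ forces that the pair scheme $(\dot N,\dot\nu)$ has no escape. Then $p_*$ forces that, for $\xi<\alpha$, no infinite $\to_\xi$-path starts at $(0,\alpha)$. Taking ranks, we obtain names $\dot\rho(\xi,m,\alpha)$ for ordinals such that $p_*$ forces:
\begin{equation}\label{eq:rank}
\dot\rho(\xi,\cdot,\cdot)\text{ strictly decreases along every finite $\to_\xi$-path starting at some $(0,\alpha)$ with $\alpha>\xi$.}
\end{equation}

Let $\chi$ be a large regular cardinal. Choose $Z\prec H(\chi)$ of size $\lambda^+$ such that $\lambda^+\subseteq Z$, $Z^\omega\subseteq Z$, and $\delta=Z\cap\kappa$ is an ordinal of cofinality $\lambda^+$. The union of a suitable elementary chain of length $\lambda^+$ has these properties, because $(\lambda^+)^{\aleph_0}=\lambda^+$. We also require that $Z$ contains $\PP$, $p_*$ and the relations
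\[q\Vdash(m,\alpha)\to_\xi(m',\alpha')\qquad\text{and}\qquad q\Vdash\dot\rho(\xi,m,\alpha)=\rho.\]
Note that $\PP\cap Z=\PP_\delta$.

For $\xi<\delta$, call a condition $q$ \emph{$\xi$-safe} if $\xi\in a^q$ and $\Prom(q,\xi)\subseteq\delta$. Call a triple $(p,m,\alpha)$ \emph{$\xi$-good} if some $\xi$-safe $q\leq p$ forces $(m,\alpha)\to_\xi(m',\delta)$ for some $m'<\lambda$. We will always make the next move at $\delta$ and then reflect it into $Z$. The following claim lets us do this without losing goodness.

\begin{claim}
There is $\xi<\delta$ with the following property. Suppose $m<\lambda$, $Y\in Z$ is a subset of $\PP\times\kappa$, and $(q,\delta)\in Y$ for some $\xi$-safe $q$. Then there is $(p,\alpha)\in Y\cap Z$ such that $(p,m,\alpha)$ is $\xi$-good.
\end{claim}

\begin{proof}[Proof of the claim]
Otherwise each $\xi<\delta$ has a counterexample $(m_\xi,Y_\xi,q_\xi)$. Start with a cofinal subset of $\delta$ of order type $\lambda^+$. By the $\Delta$-system lemma and the pigeonhole principle, it has a cofinal subset $B$ on which the sets $a^{q_\xi}$ form a $\Delta$-system, with root $\Delta$ say, and on which $m_\xi$, $q_\xi\res\Delta$ and $c^{q_\xi}_\xi$ are constant. Let $m$ be the constant value of $m_\xi$.

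Choose $\xi_0<\xi_1<\dots$ in $B$ above all elements of $\Delta\cap\delta$. Since $q_{\xi_i}$ is $\xi_i$-safe, the set $\{\xi_i\}\cup\Prom(q_{\xi_i},\xi_i)$ lies in the interval $[\xi_i,\delta)$, so it is disjoint from $\Delta$. Thus $\delta$ and $\langle q_{\xi_i}\mid i<\omega\rangle$ witness the following statement.
\begin{quote}
There are $\alpha<\kappa$, conditions $\langle p_i\mid i<\omega\rangle$, a finite set $D$, a condition $\bar p$ and $s\in\omega^{<\omega}$ such that the sets $a^{p_i}$ form a $\Delta$-system with root $D$, and for all $i$:
\[(p_i,\alpha)\in Y_{\xi_i},\quad p_i\res D=\bar p,\quad\xi_i\in a^{p_i},\quad c^{p_i}_{\xi_i}=s,\quad D\cap\bigl(\{\xi_i\}\cup\Prom(p_i,\xi_i)\bigr)=\emptyset.\]
\end{quote}
The parameters $\langle\xi_i\mid i<\omega\rangle$ and $\langle Y_{\xi_i}\mid i<\omega\rangle$ belong to $Z$, as $Z^\omega\subseteq Z$. So we can fix witnesses in $Z$. In particular $\alpha<\delta$, and $p_i\in\PP_\delta$ for all $i$.

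The set $\dot N(m,\alpha,\delta)$ is forced to be nowhere dense. Hence there are $r\leq\bar p$, $t\supseteq s$ and $m'<\lambda$ with
\[r\Vdash[t]\cap\dot N(m,\alpha,\delta)=\emptyset\ \text{ and }\ \dot\nu(m,\alpha,\delta)=m'.\]
Lengthening $r$ and $t$, we may assume that $t$ has length $n^r$. The set $a^r$ is finite, so there is $i$ with $a^r\cap a^{p_i}=D$. Apply Lemma \ref{lem:amalg}(ii) to $p_i$, $r$ and $\xi_i$, with $A=a^r$. We get $q\leq p_i,r$ with $c^q_{\xi_i}=t$ and $\Prom(q,\xi_i)=\Prom(p_i,\xi_i)\subseteq\delta$.

So $q$ is $\xi_i$-safe and forces $(m,\alpha)\to_{\xi_i}(m',\delta)$. This makes $(p_i,m,\alpha)$ $\xi_i$-good. Since $(p_i,\alpha)\in Y_{\xi_i}\cap Z$, it contradicts the choice of the counterexample for $\xi_i$.
\end{proof}

Fix $\xi$ as in the claim. We construct $\xi$-good triples $(p_n,m_n,\alpha_n)\in Z$ and ordinals $\rho_n$ such that $p_{n+1}\leq p_n$ and
\begin{equation}\label{eq:step}
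p_{n+1}\Vdash(m_n,\alpha_n)\to_\xi(m_{n+1},\alpha_{n+1})\ \text{ and }\ \dot\rho(\xi,m_n,\alpha_n)=\rho_n.
\end{equation}

To start, choose $p_0\leq p_*$ in $Z$ with $\xi\in a^{p_0}$, and put $m_0=0$. The condition $p_0$ is $\xi$-safe. The claim, applied to $Y=\{(p_0,\alpha)\mid\xi<\alpha<\kappa\}$, gives $\alpha_0>\xi$ in $Z$ such that $(p_0,m_0,\alpha_0)$ is $\xi$-good.

Suppose $(p_n,m_n,\alpha_n)$ is given. By goodness, there are $m_{n+1}$ and a $\xi$-safe $q\leq p_n$ forcing $(m_n,\alpha_n)\to_\xi(m_{n+1},\delta)$. We have $q\res\delta\in Z$. By elementarity, there are $r\leq q\res\delta$ and $\rho_n$, both in $Z$, with $r\Vdash\dot\rho(\xi,m_n,\alpha_n)=\rho_n$. Lemma \ref{lem:amalg}(i), with $A=\delta$, gives $q'\leq q,r$ with $F^{q'}=F^q\cup F^r$. This condition is still $\xi$-safe. The set
\[Y=\bigl\{(p,\alpha)\bigm| p\leq p_n,\ \ p\Vdash(m_n,\alpha_n)\to_\xi(m_{n+1},\alpha)\text{ and }\dot\rho(\xi,m_n,\alpha_n)=\rho_n\bigr\}\]
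belongs to $Z$ and contains $(q',\delta)$. The claim, applied to $Y$ and $m_{n+1}$, provides $(p_{n+1},\alpha_{n+1})$.

By \eqref{eq:rank} and \eqref{eq:step}, the condition $p_{n+2}$ forces $\rho_{n+1}<\rho_n$. So the $\rho_n$ form an infinite descending sequence of ordinals, a contradiction.
\end{proof}

\subsection{Logicians who see more hats}

A forgetful strategy may have long files, but \ONE{} can stall until the old moves are gone. This reduces everything to pairs, much as $k$-tactics reduce to $3$-tactics in \cite{Sch94}.

\begin{proof}[Proof of Theorem \ref{thm:forgetful}(ii)]
Work in the extension, and let $\tau$ be a forgetful $\lambda$-strategy. A \emph{state} is a note together with a finite set $J\subseteq\omega$. Read \emph{at $\alpha$}, the state stands for this note and the file $\langle X_{\omega\cdot\alpha+j}\mid j\in J\rangle$. Identify the states with the elements of $\lambda$, so that $0$ is the initial note with the empty file.

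Given a state $m$ and $\alpha<\alpha'<\kappa$, start $\tau$ in the state $m$, read at $\alpha$. Let \ONE{} play
\[X_{\omega\cdot\alpha'},\quad X_{\omega\cdot\alpha'+1},\quad X_{\omega\cdot\alpha'+2},\quad\dots\]
and stop after the first round at whose end no move of the starting file is left. Let $N(m,\alpha,\alpha')$ be the union of the finitely many replies. Let $\nu(m,\alpha,\alpha')$ be the resulting state, read at $\alpha'$. If we never stop, put $N(m,\alpha,\alpha')=\emptyset$ and $\nu(m,\alpha,\alpha')=0$.

This is a pair scheme, so it has an escape $\xi,\langle\alpha_n,m_n\mid n<\omega\rangle$ by Proposition \ref{prop:pair}. Let \ONE{} play the stretches for $(m_n,\alpha_n,\alpha_{n+1})$ one after the other. By induction, $m_n$ read at $\alpha_n$ is the actual state of \TWO{} when stretch $n$ begins. Moreover, that stretch is finite, since otherwise we would have a legal play with a permanent move.

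We obtain a legal play in which the union of the replies is $\bigcup_nN(m_n,\alpha_n,\alpha_{n+1})$. This union misses $c_\xi$, which belongs to the first move $X_{\omega\cdot\alpha_1}$. So $\tau$ is not winning.
\end{proof}

\section{Proof of Theorem \ref{thm:almost}}\label{sec:almost}

Stalling does not work against an almost forgetful strategy, since \TWO{} can simply wait. Now \ONE{} needs a sequence of hats which is independent for functions of all arities at once.

\subsection{Supports and independent hats}

Let $\kappa$ be the $\omega$-Erd\H{o}s cardinal, that is, the least cardinal with $\kappa\to(\omega)^{<\omega}_2$. It is inaccessible. Let $\PP=\PP(\kappa)$. We use the existence of good indiscernibles.

\begin{fact}[{see \cite{Bau77,DJK81}}]\label{fact:good}
For every structure $\mathfrak A$ on $\kappa$ in a countable language and every club $C\subseteq\kappa$, there is $H\subseteq C$ of order type $\omega$ such that, for each $\gamma\in H$, the set $H\setminus\gamma$ is a set of order indiscernibles for $\mathfrak A$ expanded by constants for all ordinals below $\gamma$.
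\end{fact}

Let $\dot z$ be a name for an element of the ground model. We say that $A\subseteq\kappa$ \emph{supports} $\dot z$ if $\PP_A$ contains a maximal antichain of $\PP$ whose members decide $\dot z$. Let $\dot N$ be a name for a nowhere dense subset of $\omega^\omega$. We say that $A$ \emph{supports} $\dot N$ if, for each $s\in\omega^{<\omega}$, the set $\PP_A$ contains a maximal antichain of $\PP$ each of whose members forces $[t]\cap\dot N=\emptyset$ for some $t\supseteq s$. By the ccc, every such name has a countable support. Supersets of supports are supports.

\begin{lemma}\label{lem:support}
Let $A$ support $\dot z$ and $\dot N$, and let $q\in\PP_A$.
\begin{enumerate}
\item Some $q'\leq q$ in $\PP_A$ decides $\dot z$.
\item If $p\Vdash\dot z=z$, then $p\res A\Vdash\dot z=z$.
\item For every $s\in\omega^{<\omega}$ there are $q'\leq q$ in $\PP_A$ and $t\supseteq s$ of length $n^{q'}$ with $q'\Vdash[t]\cap\dot N=\emptyset$.
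\end{enumerate}
\end{lemma}

\begin{proof}
For (i) and (iii), take a common extension of $q$ and a member of the relevant antichain, and restrict it to $A$. In (iii), then lengthen the condition and $t$ until their lengths agree.

If (ii) fails, then $p\res A$ is compatible with a member of the antichain which decides $\dot z$ differently. They have a common extension in $\PP_A$. By Lemma \ref{lem:amalg}(i) this extension is compatible with $p$, which is impossible.
\end{proof}

Suppose, towards a contradiction, that $p_*$ forces $\dot\tau$ to be a winning almost forgetful $\omega$-strategy. We may assume that every condition forces $\dot\tau$ to be an $\omega$-strategy. We identify the move $X_\alpha$ with $\alpha$, so that files and positions are finite sets of ordinals, listed increasingly.

For a note $m<\omega$ and a nonempty file $u$, let $\dot N(m,u)$ name the reply of $\dot\tau$. Let $\dot z(m,u)$ name the \emph{decision}, consisting of the new note and the part of $u$ that is kept. Fix a nonempty countable set
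\[W(u)=\{w_i(u)\mid i<\omega\}\]
which supports $\dot N(m,u)$ and $\dot z(m,u)$ for all $m$. This set is the guess of the logician who sees the hats in $u$.

For $\xi<\kappa$, consider the tree of positions along which no reply contains $c_\xi$. Since $\dot\tau$ is winning, $p_*$ forces that this tree has no infinite branch containing a move above $\xi$. So there are names $\dot\rho(\xi,v)$ for ordinals such that $p_*$ forces:
\begin{equation}\label{eq:rank2}
\text{if $v'$ is in the tree and properly extends $v$, and $\max v>\xi$, then $\dot\rho(\xi,v')<\dot\rho(\xi,v)$.}
\end{equation}
Let $S(\xi,v)$ be a countable support of $\dot\rho(\xi,v)$.

Apply Fact \ref{fact:good} to the structure consisting of $<$ and the functions $w_i$ in all arities. As the club, take the set of all $\gamma$ such that $W(u)\subseteq\gamma$ and $S(\xi,v)\subseteq\gamma$ whenever $u,v\subseteq\gamma$ and $\xi<\gamma$. Let $H$ be the resulting set.

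\begin{lemma}\label{lem:indep}
Let $\xi\in H$, let $u_0\subseteq\xi$ be finite, and let $u\subseteq H\setminus\xi$ be finite and nonempty. Then
\[W(u_0\cup u)\cap\min u\subseteq\xi.\]
\end{lemma}

\begin{proof}
Suppose $\beta=w_i(u_0\cup u)<\min u$. Choose $u'\subseteq H$ above $u$ and of the same size. By indiscernibility over the ordinals below $\min u$, we have $w_i(u_0\cup u')=\beta$.

Let $u''$ consist of the first $|u|$ elements of $H\setminus\xi$. Both $u$ and $u''$ lie entirely below $u'$. By indiscernibility over the ordinals below $\xi$, the statement
\[w_i(u_0\cup u)=w_i(u_0\cup u')<\min u\]
remains true with $u''$ in place of $u$. Hence $\beta<\min u''=\xi$.
\end{proof}

\subsection{Defeating the strategy}

From now on, positions are finite subsets of $H$. We first move past the point where \TWO{} commits to her permanent moves.

\begin{lemma}\label{lem:sigma}
There are $p^*\leq p_*$ and a position $\sigma$ such that $p^*$ forces: every position $v$ extending $\sigma$ has a proper extension at whose end all moves in $v\setminus\sigma$ have been discarded.
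\end{lemma}

\begin{proof}
Work in an extension by a generic filter containing $p_*$. Suppose that every position $\sigma$ has an extension $v$ with a move in $v\setminus\sigma$ which is not discarded along any extension of $v$. Iterating this gives a play with infinitely many permanent moves, which is impossible.

So there is $\sigma$ such that, for every $v$ extending $\sigma$, each move in $v\setminus\sigma$ is discarded along some extension of $v$. Treating these moves one at a time gives the statement for $\sigma$. Some $p^*\leq p_*$ forces it.
\end{proof}

Choose $\xi\in H$ above $\sigma$ and outside $a^{p^*}$. Add $\xi$ to $p^*$ as a coordinate without promises, so that $\Prom(p^*,\xi)=\emptyset$.

The \emph{history} along a position is the sequence of decisions made in its rounds. It determines the note and the file in each of these rounds.

\begin{lemma}\label{lem:dodge}
Let $v'$ extend $v$. Suppose that $p$ decides the history along $v$, that $\xi\in a^p$, and that $q\leq p$ decides the history along $v'$. Let $A$ be the union of the sets $W(u)$, where $u$ ranges over the files which occur in the rounds of $v'\setminus v$ according to this history. Assume that $A$ is disjoint from $\{\xi\}\cup\Prom(p,\xi)$.

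Then there is $p'\leq p$ with $\Prom(p',\xi)=\Prom(p,\xi)$ which forces the same history along $v'$ as $q$ does, and which forces that $c_\xi$ lies in no reply from the rounds of $v'\setminus v$.
\end{lemma}

\begin{proof}
Let $(m_1,u_1),\dots,(m_l,u_l)$ be the notes and files of the new rounds. By Lemma \ref{lem:support}(ii), $q\res A$ decides each $\dot z(m_i,u_i)$ in the same way as $q$. Applying Lemma \ref{lem:support}(iii) $l$ times gives $q'\leq q\res A$ in $\PP_A$ and $t\supseteq c^p_\xi$ of length $n^{q'}$ such that $q'$ forces $[t]$ to miss every $\dot N(m_i,u_i)$.

We have $q'\leq p\res A$. So Lemma \ref{lem:amalg}(ii) gives $p'\leq p,q'$ with $c^{p'}_\xi=t$ and $\Prom(p',\xi)=\Prom(p,\xi)$. By induction over the new rounds, $p'$ forces the stated history. Hence it also forces that the new replies are the sets $\dot N(m_i,u_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:almost}(ii)]
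We construct conditions $p^*\geq p_0\geq p_1\geq\dots$, positions $v_0,v_1,\dots$, each properly extending the previous one, and ordinals $\gamma_j\in v_j$ above $\xi$, such that:
\begin{itemize}
\item[(a)] $p_j$ decides the history along $v_j$ and forces that no reply along $v_j$ contains $c_\xi$;
\item[(b)] according to this history, the file kept at the end of $v_j$ is contained in $\sigma\cup(H\setminus\gamma_j)$;
\item[(c)] $\Prom(p_j,\xi)\subseteq\gamma_j$;
\item[(d)] $p_{j+1}$ decides $\dot\rho(\xi,v_j)$.
\end{itemize}

Let $\gamma_0$ be the next element of $H$ after $\xi$, and put $v_0=\sigma\cup\{\gamma_0\}$. Choose $q\leq p^*$ deciding the history along $v_0$. Each file $u$ in this history is of one of two kinds. If $u\subseteq\sigma$, then $W(u)\subseteq\xi$, because $\xi$ is in our club. Otherwise $u=u_0\cup\{\gamma_0\}$ with $u_0\subseteq\sigma$, and $\xi\notin W(u)$ by Lemma \ref{lem:indep}. Since $\Prom(p^*,\xi)=\emptyset$, Lemma \ref{lem:dodge} applies to $p^*$, the empty position and $v_0$. It yields $p_0$.

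Suppose $p_j$, $v_j$ and $\gamma_j$ are given. By Lemma \ref{lem:sigma}, there are a proper extension $v_{j+1}$ of $v_j$ and $q\leq p_j$ deciding a history along $v_{j+1}$ in which all moves of $v_j\setminus\sigma$ are discarded. Put $\gamma_{j+1}=\min(v_{j+1}\setminus v_j)$.

By (b), every file in the new rounds has the form $u_0\cup u$ with $u_0\subseteq\sigma$ and $\emptyset\neq u\subseteq H\setminus\gamma_j$. By Lemma \ref{lem:indep}, its guess $W(u_0\cup u)$ misses the interval $[\xi,\gamma_j)$. By (c), this interval contains $\{\xi\}\cup\Prom(p_j,\xi)$. So Lemma \ref{lem:dodge} gives $p'\leq p_j$ which satisfies (a) and (b) for $j+1$, and has $\Prom(p',\xi)\subseteq\gamma_j$.

Now let $A=S(\xi,v_j)$. We have $A\subseteq\gamma_{j+1}$, because $\gamma_{j+1}$ is in our club. By Lemma \ref{lem:support}(i), some $r\leq p'\res A$ in $\PP_A$ decides $\dot\rho(\xi,v_j)$. Lemma \ref{lem:amalg}(i) gives $p_{j+1}\leq p',r$ with $F^{p_{j+1}}=F^{p'}\cup F^r$. Then (c) holds for $j+1$, and (d) holds as well. This completes the construction.

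Let $\rho_j$ be the value of $\dot\rho(\xi,v_j)$ decided by $p_{j+1}$. By (a) and \eqref{eq:rank2}, we have $\rho_{j+1}<\rho_j$ for every $j$. This is a contradiction, so $\PP$ forces that there is no winning almost forgetful $\omega$-strategy.
\end{proof}

\section{How Strong Is the Need for Memory?}\label{sec:strength}

Theorem \ref{thm:forgetful} uses no large cardinals. The one in Theorem \ref{thm:almost} cannot be avoided.

\begin{fact}[Baumgartner, Devlin--Paris \cite{DP73}; see {\cite[Section 6]{LW24}}]\label{fact:dp}
The existence of an $\omega$-MInA cardinal is equiconsistent with the existence of the $\omega$-Erd\H{o}s cardinal.
\end{fact}

\begin{corollary}
The following theories are equiconsistent:
\begin{enumerate}
\item $\mathrm{ZFC}+{}$``\TWO{} has no winning almost forgetful $\omega$-strategy in the meager--nowhere dense game'';
\item $\mathrm{ZFC}+{}$``the $\omega$-Erd\H{o}s cardinal exists''.
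\end{enumerate}
\end{corollary}

\begin{proof}
In a model of (i), $\cof$ is $\omega$-MInA by Theorem \ref{thm:almost}(i), so Fact \ref{fact:dp} applies. The other direction is Theorem \ref{thm:almost}(ii).
\end{proof}

No $\aleph_n$ is $\omega$-MInA \cite{LW24}. So in our model with $2^{\aleph_0}=\aleph_2$, \TWO{} can win with countably many notes and finitely many permanent moves, but she cannot do without permanent moves altogether.

In the model of Theorem \ref{thm:almost}(ii) the continuum is weakly inaccessible, whereas $\aleph_\omega$ can consistently be $\omega$-MInA, relative to a measurable cardinal \cite{Koe84}. This leaves the following question.

\begin{question}
Is it consistent that $2^{\aleph_0}=\aleph_{\omega+1}$ and \TWO{} has no winning almost forgetful $\omega$-strategy?
\end{question}

\begin{thebibliography}{BDMY21}

\bibitem[BJS93]{BJS93} T.~Bartoszy\'nski, W.~Just and M.~Scheepers, Covering games and the Banach--Mazur game: $k$-tactics, \emph{Canad. J. Math.} 45 (1993). arXiv:math/9207203.

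\bibitem[Bau77]{Bau77} J.~E.~Baumgartner, Ineffability properties of cardinals II, in \emph{Logic, Foundations of Mathematics and Computability Theory}, Reidel, 1977.

\bibitem[BDMY21]{BDMY21} W.~Brian, A.~Dow, D.~Milovich and L.~Yengulalp, Telg\'arsky's conjecture may fail, \emph{Israel J. Math.} 242 (2021). arXiv:1912.03327.

\bibitem[DP73]{DP73} K.~J.~Devlin and J.~B.~Paris, More on the free subset problem, \emph{Ann. Math. Logic} 5 (1973).

\bibitem[DJK81]{DJK81} H.-D.~Donder, R.~B.~Jensen and B.~Koppelberg, Some applications of the core model, in \emph{Set Theory and Model Theory}, Lecture Notes in Math. 872, Springer, 1981.

\bibitem[Koe84]{Koe84} P.~Koepke, The consistency strength of the free-subset property for $\omega_\omega$, \emph{J. Symbolic Logic} 49 (1984).

\bibitem[Kos93]{Kos93} P.~Koszmider, On coherent families of finite-to-one functions, \emph{J. Symbolic Logic} 58 (1993).

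\bibitem[LW24]{LW24} A.~Lietz and J.~Winkel, Infinite hat problems and large cardinals, arXiv preprint, November 2024.

\bibitem[Mil81]{Mil81} A.~W.~Miller, Some properties of measure and category, \emph{Trans. Amer. Math. Soc.} 266 (1981).

\bibitem[Sch92]{Sch92} M.~Scheepers, Meager-nowhere dense games (I): $n$-tactics, \emph{Rocky Mountain J. Math.} 22 (1992).

\bibitem[Sch94]{Sch94} M.~Scheepers, Meager nowhere-dense games (IV): $n$-tactics (continued), \emph{J. Symbolic Logic} 59 (1994).

\bibitem[Sil70]{Sil70} J.~H.~Silver, A large cardinal in the constructible universe, \emph{Fund. Math.} 69 (1970).

\end{thebibliography}

\end{document}
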